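\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title{Quadratically Regularized Optimal Transport as a Schr\"odinger problem for the Porous Medium Equation}
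\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic optimal transport is tied to the heat equation through Schr\"odinger's problem. Quadratically regularized optimal transport has long been expected to be tied in the same way to the porous medium equation, but the known results only identify the Barenblatt shape of a single coupling. In this work we prove the dynamical relation. We concatenate quadratically regularized problems, with Lebesgue reference measure, time step $\tau$ and parameter $\eps=\tau^{(d+2)/2}$. The renormalized cost $\Gamma$-converges to the kinetic energy plus one eighth of a nonlinear Fisher information, which is the action of the Schr\"odinger problem for the porous medium equation. No regularity of densities or transport maps is assumed. The exponent of the equation is $(d+4)/(d+2)$, and not the expected $2$. We deduce that optimal chains between two given marginals converge to nonlinear Schr\"odinger bridges. Iterating the problem with a free second marginal solves the porous medium equation, and the supports of the iterates converge to the support of the solution. Finally, quadratic regularization adds porous medium diffusion to the JKO scheme.
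\end{abstract}

\section{Introduction and main results}

Let $\Pi(\mu,\nu)$ be the set of couplings of two probability measures on $\R^d$. Their optimal transport cost is
\[
\cW_2^2(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int|x-y|^2\dd\pi(x,y).
\]
Penalizing the entropy of the coupling leads to Schr\"odinger's problem \citep{Leonard}, which is tied to the heat equation in three ways. First, if the second marginal is left free, the minimizer runs the heat flow. Second, if both marginals are fixed and $G_T$ is the heat kernel, then under mild assumptions
\begin{multline}\label{eq:Sch}
\inf_{\pi\in\Pi(\mu,\nu)}{\rm KL}\big(\pi\,|\,G_T(y-x)\dd x\dd y\big)-\frac12\int(\mu\log\mu+\nu\log\nu)\\
=\min_{\rho_0=\mu,\ \rho_T=\nu}\int_0^T\Big(\frac12|\rho_t'|^2+\frac18\int\frac{|\nabla\rho_t|^2}{\rho_t}\Big)\dd t,
\end{multline}
where $|\rho'_t|$ is the speed of the curve for $\cW_2$ \citep{CGP}. Third, using the entropic cost in the scheme of \citet{JKO} adds linear diffusion to the limit equation \citep{BHS}; see also \citet{CDPS} and \citet{BC}.

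Quadratically Regularized Optimal Transport (QOT) was introduced to obtain sparse couplings. In the form given by \citet{BSR} and \citet{LMM}, it reads
\begin{equation}\label{eq:QOT}
\mathcal T_\eps(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\iint\big(|x-y|^2\pi(x,y)+\eps\,\pi(x,y)^2\big)\dd x\dd y,
\end{equation}
where $\pi$ ranges over couplings with a density. \citet[Section~2.5]{ZMMS} record the belief that QOT is related to the Porous Medium Equation (PME) $\partial_tu=\Delta u^2$, with sparsity playing the role of finite speed of propagation. Taking $\mu\otimes\nu$ as the reference measure of the penalty, \citet{GGM} used Barenblatt profiles to find the first-order term of the cost. Its order $\eps^{2/(d+2)}$ had been obtained by \citet{EN}.

The static theory has since advanced considerably. \citet{CGN} weakened the assumptions of the expansion. The sharp width of the support was found by \citet{GGK}, \citet{GNI} and \citet{CKX}, and its monotonicity was studied by \citet{WX}. \citet{GNII} proved that the rescaled conditional laws converge to Barenblatt profiles. All these results concern one coupling, and none of them produces an evolution equation. On the dynamical side, \citet{GLR} proposed a Schr\"odinger problem for the PME, obtained by changing the Fisher information in \eqref{eq:Sch}, and \citet{MTV} studied it rigorously. To our knowledge it has not been connected with any static regularization. Here we make this connection and prove the three properties above for QOT.

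\subsection{On the Porous Medium Equation and the QOT}

Write $\eps=\tau^{(d+2)/2}$ and $Q_\tau=\mathcal T_\eps/(2\tau)$. Set
\[
m=\frac{d+4}{d+2},\qquad C_d=\int_{\R^d}\Big(1-\frac{|z|^2}2\Big)_+\dd z,
\]
and for $r\ge0$ define
\[
p(r)=(r/C_d)^{m-1},\qquad f(r)=\frac{r\,p(r)}m,\qquad \Phi(r)=(m-1)f(r),\qquad F(\rho)=\int f(\rho).
\]
We will see in Lemma~\ref{lem:excess} that $\min_\nu Q_\tau(\mu,\nu)=F(\mu)$, and that the minimum is attained at
\begin{equation}\label{eq:S}
S_\tau\mu(y)=\tau^{-d/2}\int\Big(p(\mu(x))-\frac{|x-y|^2}{2\tau}\Big)_+\dd x .
\end{equation}
Thus the mass at $x$ spreads along a Barenblatt profile of exponent $2$, as expected. The width of this profile depends on $\mu(x)$, however, and the equation seen by the marginals turns out to be
\begin{equation}\label{eq:PME}
\partial_t\rho=\tfrac12\Delta\Phi(\rho)=\tfrac12\Div\big(\rho\nabla p(\rho)\big).
\end{equation}
This is the PME with exponent $m$, and the dual potential $p(\mu)$ in \eqref{eq:S} is its pressure. By \citet{Otto}, \eqref{eq:PME} is the Wasserstein gradient flow of $F/2$. Its Fisher information is
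\[
I(\rho)=\int\frac{|\nabla\Phi(\rho)|^2}{\rho}=\int\rho\,|\nabla p(\rho)|^2 .
\]
We set $I(\rho)=+\infty$ unless $\Phi(\rho)\in W^{1,1}(\R^d)$ and $\nabla\Phi(\rho)=\rho u$ with $u\in L^2(\rho)$.

The choice of Lebesgue measure as reference in \eqref{eq:QOT} is essential. The reference $\mu\otimes\nu$ gives the same problem for uniform marginals, up to a rescaling of $\eps$, but it cannot generate a forward diffusion. Indeed, let $(X,Y)$ have law $\pi$. Replacing $Y$ by $\E[X|Y]$ does not increase the penalty relative to the product of the marginals, by Jensen's inequality. It lowers the transport cost unless $Y=\E[X|Y]$. With that reference, an optimal free marginal is therefore smaller than $\mu$ in the convex order.

\subsection{Assumptions and main results}

Let $\cP$ be the set of probability densities with finite second moment and $F<\infty$. A \emph{chain} is a finite sequence $(\rho_0,\dots,\rho_N)$ in $\cP$. Its action is
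\[
\cA_\tau(\rho_0,\dots,\rho_N)=\sum_{k=0}^{N-1}\Big(Q_\tau(\rho_k,\rho_{k+1})-\frac{F(\rho_k)+F(\rho_{k+1})}2\Big)\ge0 .
\]
We fix $T>0$, take $\tau=T/N$ with $N\to\infty$, and identify a chain with the curve $\rho^\tau_t=\rho_{\lfloor t/\tau\rfloor}$. We write $\rho^\tau\to\rho$ if $\sup_{t\le T}\cW_1(\rho_t^\tau,\rho_t)\to0$. The action of a curve $(\rho_t)_{t\in[0,T]}$ is
\[
\cA(\rho)=\int_0^T\Big(\frac12|\rho_t'|^2+\frac18I(\rho_t)\Big)\dd t,
\]
with $\cA(\rho)=+\infty$ if $\rho$ is not absolutely continuous for $\cW_2$. Our main result is the following.

\begin{Theorem}\label{thm:main}
In every dimension $d\ge1$, $\cA_\tau$ $\Gamma$-converges to $\cA$ in the following sense.
\begin{enumerate}
\item If a sequence of chains satisfies
\begin{equation}\label{eq:bound}
\sup_\tau\Big(\cA_\tau(\rho^\tau)+F(\rho^\tau_0)+\int|x|^2\rho_0^\tau\Big)<\infty,
\end{equation}
then a subsequence converges to a curve $\rho$. It also converges strongly in $L^m((0,T)\times\R^d)$.
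\item If \eqref{eq:bound} holds and $\rho^\tau\to\rho$, then $\liminf\cA_\tau(\rho^\tau)\ge\cA(\rho)$.
\item If $\cA(\rho)<\infty$ and $\rho_0,\rho_T\in\cP$, there are chains $\rho^\tau\to\rho$ satisfying \eqref{eq:bound} such that
\[
\cA_\tau(\rho^\tau)\to\cA(\rho),\qquad F(\rho_0^\tau)\to F(\rho_0),\qquad F(\rho_T^\tau)\to F(\rho_T).
\]
If $\rho_0$ and $\rho_T$ are bounded and compactly supported, one can take $\rho_0^\tau=\rho_0$ and $\rho_T^\tau=\rho_T$.
\end{enumerate}
\end{Theorem}

As a consequence we obtain the counterpart of \eqref{eq:Sch}.

\begin{Corollary}\label{cor:bridge}
Let $\mu,\nu$ be bounded probability densities with compact support. Then
\[
\lim_{N\to\infty}\ \inf_{\rho_0=\mu,\ \rho_N=\nu}\cA_{T/N}(\rho_0,\dots,\rho_N)
=\min_{\rho_0=\mu,\ \rho_T=\nu}\int_0^T\Big(\frac12|\rho_t'|^2+\frac18\int\rho_t|\nabla p(\rho_t)|^2\Big)\dd t<\infty .
\]
Chains that are optimal up to $o(1)$ converge, along subsequences and strongly in $L^m((0,T)\times\R^d)$, to minimizers of the right-hand side. If $d\ge2$, the minimizer is unique.
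\end{Corollary}

Unlike \eqref{eq:Sch}, this formula concerns a limit of chains. We do not claim a dynamical identity for a single problem \eqref{eq:QOT}.

The next result makes precise the analogy between sparsity and finite speed of propagation. One step of \eqref{eq:S} enlarges the support by a distance of order up to $\sqrt\tau$, and there are $T/\tau$ steps. So even the boundedness of the supports needs a proof.

\begin{Theorem}\label{thm:free}
Let $\mu$ be a probability density, let $\rho^\tau_t=S_\tau^{\lfloor t/\tau\rfloor}\mu$, and let $\rho$ be the solution of \eqref{eq:PME} with datum $\mu$. Then
\[
\sup_{t\le T}\|\rho^\tau_t-\rho_t\|_{L^1}\to0 .
\]
If $\mu$ is continuous with compact support, then $\supp\rho_t^\tau\to\supp\rho_t$ in the Hausdorff distance, uniformly in $t\in[0,T]$.
\end{Theorem}

For the JKO scheme we consider the following energies.

\begin{Assumption}\label{ass}
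We have $\cG(\rho)=\beta\int\rho^\gamma+\int V\rho+\frac12\int (W*\rho)\rho$, where $\beta\ge0$ and $\gamma>1$. The functions $V,W\ge0$ are $\mathcal C^2$ with bounded Hessians, and $W$ is even.
\end{Assumption}

\begin{Theorem}\label{thm:JKO}
Let Assumption~\ref{ass} hold. Let $\alpha>0$, $\eps=(\alpha\tau)^{(d+2)/2}$, and $\rho_0\in\cP$ with $\cG(\rho_0)<\infty$. Choose recursively
\[
\rho_{k+1}\in\operatorname*{argmin}_\rho\Big\{\frac{\mathcal T_\eps(\rho_k,\rho)}{2\tau}+\cG(\rho)\Big\}.
\]
Then $\rho^\tau$ converges, also strongly in $L^m((0,T)\times\R^d)$, to the gradient flow of $\frac\alpha2F+\cG$ starting at $\rho_0$. This flow solves
\[
\partial_t\rho=\frac\alpha2\Delta\Phi(\rho)+\beta(\gamma-1)\Delta\rho^\gamma+\Div\big(\rho\nabla(V+W*\rho)\big).
\]
\end{Theorem}

The proof of \eqref{eq:Sch} uses the linearity of the heat semigroup, which has no analogue here. For the lower bound we use the symmetry of $Q_\tau$ instead. A coupling of small action is close to a Barenblatt kernel when seen from \emph{either} marginal. Comparing the two kernels gives a nonlocal Sobolev estimate on the pressure, in the spirit of \citet{BBM}, and hence strong compactness. The Fisher information then appears as the gap between the forward and backward mean velocities, as in \citet{Nelson}.

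For the upper bound, each step must be accurate to $o(\tau)$, while the leading term $F$ is of order one. We start from the symmetrized Barenblatt density of \citet{GGM}. We lower it to a subcoupling and complete it, as in \citet{CGN}, using a composition like the frame coupling of \citet{GGM}. The second marginal is then moved by a version of the shadow construction of \citet{EN}. The endpoints are attached through short pieces of heat flow, a device used by \citet{BM}. We also mention that a continuous-time model whose jump length depends on the density, as it does in \eqref{eq:S}, was studied by \citet{CER}.

Section~\ref{sec:notation} collects notation and auxiliary results. The lower bound is proved in Section~\ref{sec:lower}, and the upper bound and Corollary~\ref{cor:bridge} in Section~\ref{sec:upper}. Section~\ref{sec:PME} contains the proofs of Theorems~\ref{thm:free} and~\ref{thm:JKO}.

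\section{Notation and auxiliary results}\label{sec:notation}

We identify measures with their densities and write $P=p(\rho)$ and $P_k=p(\rho_k)$. Note that
\[
\rho=C_dP^{(d+2)/2},\qquad f(\rho)=\tfrac{C_d}{m}P^{(d+4)/2},\qquad f'=p,\qquad 1<m<2 .
\]
We denote by $G_s$ the centered Gaussian density with covariance $s\,\Id$, by $\BB(x,r)$ a ball, and by $\|\cdot\|_q$ the norm of $L^q(\R^d)$. Constants $C,c>0$ may change from line to line and never depend on $\tau$.

\subsection{Optimal transport background}

We use the following facts from \citet{AGS}.
\begin{enumerate}
\item[(a)] Suppose $\sigma_n\to\sigma$ narrowly and $\int|v_n|^2\dd\sigma_n$ is bounded. Then along a subsequence $v_n\sigma_n\to v\sigma$ in distributions, with $\int|v|^2\dd\sigma\le\liminf\int|v_n|^2\dd\sigma_n$ (Theorem~5.4.4).
\item[(b)] Suppose a narrowly continuous curve solves $\partial_t\rho+\Div(\rho w)=0$ with $\iint|w|^2\rho<\infty$. Then it is absolutely continuous, and $|\rho_t'|^2\le\int|w_t|^2\rho_t$ for a.e.\ $t$ (Theorem~8.3.1).
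\item[(c)] The squared slope of $F$ is $I$, and $\nabla\Phi(\rho)/\rho$ is a subgradient of $F$ when $I(\rho)<\infty$. The analogous statement holds for sums of such power energies (Theorem~10.4.6).
\item[(d)] Gradient flows of displacement semiconvex energies are unique (Theorem~11.1.4). A curve with $\rho_0\in\cP$ and $\cA(\rho)\le\frac12(F(\rho_0)-F(\rho_T))$ is the gradient flow of $F/2$, that is, the solution of \eqref{eq:PME} (Corollary~2.4.10, Theorems~11.1.3 and~11.2.5).
\end{enumerate}

\begin{Lemma}\label{lem:I}
We have $I(G_s*\rho)\le I(\rho)$ for $\rho\in\cP$ and $s>0$. If $d\ge2$, then $I$ is strictly convex on its domain.
\end{Lemma}
\begin{proof}
Put $\vartheta=2m-3=\frac{2-d}{d+2}$. By the chain rule, $I(\rho)$ is a constant multiple of $\|\nabla\rho^{m-1/2}\|_2^2$, and also of $\int\rho^\vartheta|\nabla\rho|^2$.

If $d\ge2$, then $\vartheta\in(-1,0]$. The second derivative of $(r,\xi)\mapsto r^\vartheta|\xi|^2$ in the direction $(\dot r,\dot\xi)$ is
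\[
2r^\vartheta\big|\dot\xi+\vartheta\xi\dot r/r\big|^2-\vartheta(\vartheta+1)r^{\vartheta-2}|\xi|^2\dot r^2 .
\]
This is nonnegative and vanishes only if $\dot\xi=0$. Jensen's inequality gives the first claim. Equality in the convexity inequality forces the two gradients to agree, and hence the two densities.

If $d=1$, then $\vartheta=1/3$. Let $\sigma$ be the heat flow of a positive smooth function that is constant outside a compact set. Integration by parts gives
\[
\frac{\dd}{\dd s}\int\sigma^\vartheta\sigma_x^2=-\int\sigma^\vartheta\sigma_{xx}^2-\frac{\vartheta(1-\vartheta)}6\int\sigma^{\vartheta-2}\sigma_x^4\le0 .
\]
If $I(\rho)<\infty$, then $\rho^{7/6}\in H^1(\R)$. Approximate it in $H^1$ by nonnegative $u_n\in\mathcal C_c^\infty$, and apply the inequality to $(u_n+1/n)^{6/7}$. These functions converge uniformly to $\rho$, and Fatou's lemma concludes.
\end{proof}

\subsection{Properties of the integrals}

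Let $B_a(z)=(a-|z|^2/2)_+$. The following identities come from scaling and from $zB_a=-\nabla B_a^2/2$ and $z\mathbf 1_{B_a>0}=-\nabla B_a$.

\begin{Proposition}\label{prop:int}
If $a=p(r)$, then
\[
\int B_a=r,\qquad \frac12\int B_a^2=\Phi(r),\qquad \int z\otimes z\,B_a=\Phi(r)\Id,\qquad \int_{B_a>0}z\otimes z=r\,\Id .
\]
In particular, $\frac12\int(|z|^2B_a+B_a^2)=f(r)$.
\end{Proposition}

The \emph{kernel} of a coupling $\pi$ is $q(x,z)=\tau^{d/2}\pi(x,x+\sqrt\tau z)$. With this notation, $Q_\tau(\mu,\nu)$ is the infimum over $\Pi(\mu,\nu)$ of
\[
H_\tau(\pi)=\iint\Big(\frac{|x-y|^2}{2\tau}\pi+\frac{\tau^{d/2}}2\pi^2\Big)\dd x\dd y=\frac12\iint\big(|z|^2q+q^2\big)\dd z\dd x .
\]
When the infimum is finite, it is attained, by tightness and weak compactness in $L^2$.

\begin{Lemma}\label{lem:excess}
Let $\pi$ have first marginal $\rho\in\cP$, and write $B=B_{P(x)}(z)$. The \emph{excess} $E=H_\tau(\pi)-F(\rho)$ satisfies
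\begin{equation}\label{eq:excess}
E=\iint\Big(\frac12(q-B)^2+\Big(\frac{|z|^2}2-P\Big)_+q\Big)\dd z\dd x .
\end{equation}
Moreover, if $(X,Y)\sim\pi$ and $v(x)=\E[Y-X|X=x]/\tau$, then
\begin{equation}\label{eq:moments}
\frac\tau2\int|v|^2\rho\le E,\qquad \iint\big(|z|^2+q+B\big)|q-B|\le C\big(\sqrt{F(\rho)E}+E\big).
\end{equation}
\end{Lemma}
\begin{proof}
Fix $x$. Since $\int(q-B)\dd z=0$, Proposition~\ref{prop:int} gives
\[
\frac12\int(|z|^2q+q^2)\dd z-f(\rho(x))=\int\Big(\Big(\frac{|z|^2}2-P+B\Big)(q-B)+\frac12(q-B)^2\Big)\dd z .
\]
The first factor on the right equals $(|z|^2/2-P)_+$, which vanishes where $B>0$. This proves \eqref{eq:excess}.

Centering $q(x,\cdot)$ lowers $\frac12\int(|z|^2q+q^2)$ by $\frac\tau2|v|^2\rho$, and the result is still at least $f(\rho(x))$. This is the first inequality in \eqref{eq:moments}. For the term $|z|^2|q-B|$, use Cauchy--Schwarz on $\{|z|^2\le4P\}$, and use $|z|^2\le4(|z|^2/2-P)$ elsewhere. Finally, $(q+B)|q-B|\le(q-B)^2+2B|q-B|$, and Cauchy--Schwarz applies again.
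\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove the first two points of Theorem~\ref{thm:main}. The chains satisfy \eqref{eq:bound}, and constants may depend on $T$ and on that bound. Let $\pi_k$ be optimal for $Q_\tau(\rho_k,\rho_{k+1})$, with kernel $q_k$. Define
\[
E_k^+=Q_\tau(\rho_k,\rho_{k+1})-F(\rho_k),\qquad E_k^-=Q_\tau(\rho_k,\rho_{k+1})-F(\rho_{k+1}).
\]
These are the excesses of $\pi_k$ and of its transpose, so both are nonnegative. Since $\cA_\tau=\frac12\sum(E_k^++E_k^-)$ and $F(\rho_{k+1})-F(\rho_k)=E_k^+-E_k^-$, we have
\begin{equation}\label{eq:apriori}
\max_kF(\rho_k)+\sum_k(E_k^++E_k^-)\le C .
\end{equation}
For $(X,Y)\sim\pi_k$, the forward and backward velocities are
\[
v_k^+(x)=\E[Y-X|X=x]/\tau,\qquad v_k^-(y)=\E[Y-X|Y=y]/\tau .
\]
By \eqref{eq:moments},
\begin{equation}\label{eq:vel}
\frac\tau2\int|v_k^+|^2\rho_k\le E_k^+,\qquad \frac\tau2\int|v_k^-|^2\rho_{k+1}\le E_k^- .
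\end{equation}

\subsection{Strong compactness}

\begin{Lemma}\label{lem:compact}
The second moments of the $\rho_k$ are bounded, and the first point of Theorem~\ref{thm:main} holds.
\end{Lemma}
\begin{proof}
\emph{Regularity in time.} Let $(X_k)$ be the Markov chain with $(X_k,X_{k+1})\sim\pi_k$. Each increment is $\tau v_k^+(X_k)$ plus a martingale increment, and $\E|X_{k+1}-X_k|^2\le2\tau H_\tau(\pi_k)\le C\tau$. By \eqref{eq:apriori} and \eqref{eq:vel},
\[
\cW_2^2(\rho_j,\rho_l)\le\E|X_l-X_j|^2\le C|l-j|\tau .
\]
Hence the second moments are bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $\cW_1$ to a continuous curve $\rho$.

\emph{Regularity in space.} Apply \eqref{eq:excess} to $\pi_k$ and to its transpose. The kernel $q_k$ is then close in $L^2$ to two different Barenblatt kernels, so
\begin{equation}\label{eq:two}
\iint\big|B_{P_k(x)}(z)-B_{P_{k+1}(x+\sqrt\tau z)}(z)\big|^2\dd z\dd x\le4(E_k^++E_k^-).
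\end{equation}
For $h\in2^{\mathbb Z}$, set $U_k^h=\min\{(P_k-h)_+,h\}$ and
\[
e_k^h=\int_{|z|^2\le2h}\big\|U_k^h-U_{k+1}^h(\cdot+\sqrt\tau z)\big\|_2^2\dd z .
\]
For fixed $z$, the intervals $(h,2h)$ with $h\ge|z|^2/2$ are disjoint and lie in the region where $a\mapsto B_a(z)$ has slope one. So $\sum_he_k^h$ is at most the left-hand side of \eqref{eq:two}, and
\begin{equation}\label{eq:sume}
\sum_k\sum_he_k^h\le C .
\end{equation}

Let $|\xi|^2\le\tau h/2$. Compare both $U_k^h$ and $U_k^h(\cdot+\xi)$ with $U^h_{k+1}(\cdot+\sqrt\tau z)$, and average over $|z|^2\le h/2$. This gives $\|U_k^h(\cdot+\xi)-U_k^h\|_2^2\le Ch^{-d/2}e_k^h$. Splitting an arbitrary $\xi$ into equal pieces of admissible length, we obtain
\begin{equation}\label{eq:transl}
\|U_k^h(\cdot+\xi)-U_k^h\|_2^2\le Ch^{-d/2}e_k^h\Big(1+\frac{|\xi|^2}{\tau h}\Big),\qquad \xi\in\R^d .
\end{equation}

\emph{No concentration of energy.} If $h\ge1$, then $U_k^h$ vanishes outside a set of measure at most $CF(\rho_k)\le C$. Average \eqref{eq:transl} over $\xi$ in a centered ball of twice this measure. For each $x$, at least half of these $\xi$ satisfy $U_k^h(x+\xi)=0$. Hence
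\[
h^2\,|\{P_k\ge2h\}|\le\|U_k^h\|_2^2\le Ch^{-d/2}e_k^h\Big(1+\frac1{\tau h}\Big).
\]
Multiply by $\tau h^{d/2}$, and sum over $k$ and over $h\ge A$, where $A\ge1$ is a power of $2$. By \eqref{eq:sume},
\begin{equation}\label{eq:equi}
\int_0^T\int_{\{p(\rho^\tau)\ge2A\}}f(\rho^\tau)\le C\big(\tau+A^{-1}\big).
\end{equation}

\emph{Conclusion.} The function $A^{-1}+\sum_{1/A\le h<A}U_k^h$ is $P_k$ truncated to $[1/A,A]$. The corresponding truncation of $\rho_k$ is a Lipschitz function of it. By \eqref{eq:sume} and \eqref{eq:transl}, the truncated curve differs from its translate by $\xi$ by at most $C_A(\tau+|\xi|^2)^{1/2}$ in $L^2((0,T)\times\R^d)$. By \eqref{eq:apriori}, the truncation error in $L^1((0,T)\times\Omega)$ is at most $C_\Omega/A$ for bounded $\Omega$. Therefore
\[
\lim_{r\to0}\limsup_{\tau\to0}\|\rho^\tau-\eta_r*\rho^\tau\|_{L^1((0,T)\times\Omega)}=0,
\]
where $\eta_r$ is a standard mollifier in space. For fixed $r$ we have $\eta_r*\rho^\tau\to\eta_r*\rho$ uniformly. So $\rho^\tau\to\rho$ in $L^1_{\rm loc}$, and in $L^1$ by tightness. Finally, \eqref{eq:equi} upgrades this to convergence in $L^m$.
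\end{proof}

\subsection{Limit of the velocities}

\begin{Lemma}\label{lem:limit}
Suppose $\rho^\tau\to\rho$. Along a subsequence, the piecewise constant interpolations of $v_k^+\rho_k$ and $v_k^-\rho_{k+1}$ converge in distributions to $v^+\rho$ and $v^-\rho$, and
\[
\frac12\iint|v^\pm|^2\rho\le\liminf\sum_kE_k^\pm .
\]
Moreover, with $w=(v^++v^-)/2$,
\begin{equation}\label{eq:Nelson}
\partial_t\rho+\Div(\rho w)=0,\qquad \nabla\Phi(\rho)=\rho\,(v^+-v^-).
\end{equation}
\end{Lemma}
\begin{proof}
The first claim follows from \eqref{eq:vel} and (a). By \eqref{eq:moments} and \eqref{eq:apriori},
\[
\tau\sum_k\iint|z|^2|q_k-B_{P_k}|\le C\tau\sum_k\Big(\sqrt{E_k^+}+E_k^+\Big)\le C\sqrt\tau .
\]
So we may replace $q_k$ by $B_{P_k}$ in second moments. Together with \eqref{eq:equi}, this gives
\begin{equation}\label{eq:cubic}
\sum_k\int|y-x|^2\min\{1,|y-x|\}\dd\pi_k\le C\sqrt\tau+C\tau\sum_k\int f(\rho_k)\min\{1,\sqrt{\tau P_k}\}\to0 .
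\end{equation}

Let $\varphi\in\mathcal C_c^\infty((0,T)\times\R^d)$ and $\varphi_k=\varphi(k\tau,\cdot)$. By the trapezoidal rule and \eqref{eq:cubic},
\[
\sum_k\int\varphi_k(\rho_{k+1}-\rho_k)=\frac12\sum_k\int\big(\nabla\varphi_k(x)+\nabla\varphi_k(y)\big)\cdot(y-x)\dd\pi_k+o(1).
\]
The left-hand side tends to $-\iint\rho\,\partial_t\varphi$ and the right-hand side to $\iint\rho\,w\cdot\nabla\varphi$. This is the continuity equation.

Now let $\psi$ be a test vector field. By Taylor's formula, \eqref{eq:cubic} and Proposition~\ref{prop:int},
\[
\sum_k\int\big(\psi_k(y)-\psi_k(x)\big)\cdot(y-x)\dd\pi_k=\tau\sum_k\int\Phi(\rho_k)\Div\psi_k+o(1).
\]
The left-hand side tends to $\iint\rho\,\psi\cdot(v^--v^+)$. The right-hand side tends to $\iint\Phi(\rho)\Div\psi$, by the strong convergence in Lemma~\ref{lem:compact}.
\end{proof}

To prove the second point of Theorem~\ref{thm:main}, take a subsequence realizing the lower limit. By Lemma~\ref{lem:limit} and (b),
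\[
\liminf\cA_\tau(\rho^\tau)\ge\frac14\iint\big(|v^+|^2+|v^-|^2\big)\rho=\iint\Big(\frac12|w|^2+\frac18|v^+-v^-|^2\Big)\rho\ge\cA(\rho).
\]

\section{Upper bound}\label{sec:upper}

We first couple a smooth density with itself and then move the second marginal. The resulting estimate is applied to mollified curves and to the heat flow of the endpoints. In Lemmas~\ref{lem:self}--\ref{lem:gauss}, constants depend only on $d$.

\subsection{Feasible coupling of a smooth density with itself}

\begin{Lemma}\label{lem:self}
There is $\kappa_0=\kappa_0(d)\in(0,1)$ with the following property. Let $\rho\in\cP$ be positive, with $P\in\mathcal C^2$ and $\tau|\nabla^2P|\le\kappa\le\kappa_0$. Then there is a symmetric $\pi\in\Pi(\rho,\rho)$ such that
\begin{equation}\label{eq:self1}
H_\tau(\pi)\le F(\rho)+\frac\tau8I(\rho)+C\kappa^{3/2}F(\rho),
\end{equation}
and whose kernel satisfies, at every $x$,
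\begin{equation}\label{eq:self2}
\frac1\rho\int zq\dd z=\frac{\sqrt\tau}2\nabla P+O(\kappa\sqrt P),\qquad \frac12\int q^2\dd z=\Phi(\rho)\big(1+O(\kappa)\big).
\end{equation}
\end{Lemma}
\begin{proof}
Since $P\ge0$, the Hessian bound implies
\begin{equation}\label{eq:grad}
\tau|\nabla P|^2\le2\kappa P .
\end{equation}
Put $b=\frac{\sqrt\tau}2\nabla P(x)$, so that $|b|^2\le\kappa P/2$. Define
\[
\pi^{(0)}(x,y)=\tau^{-d/2}\Big(\frac{P(x)+P(y)}2-\frac{|x-y|^2}{2\tau}\Big)_+,
\]
and
\[
\tilde q(x,z)=\Big(P+b\cdot z-\frac{|z|^2}2\Big)_+=B_{P+|b|^2/2}(z-b).
\]
By Taylor's formula, the kernel of $\pi^{(0)}$ is $(P+b\cdot z-|z|^2/2+O(\kappa|z|^2))_+$. Both this kernel and $\tilde q$ vanish outside a ball $K_x=\{|z|^2\le2P(1+C\sqrt\kappa)\}$. On that ball they differ by $O(\kappa P)$. Hence the common marginal of $\pi^{(0)}$ is $\hat\rho=\rho(1+O(\kappa))$. Choose $C_1$ large and then $\kappa_0$ small, so that
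\[
\varrho:=\rho-(1-C_1\kappa)\hat\rho\qquad\text{satisfies}\qquad\kappa\rho\le\varrho\le C\kappa\rho .
\]

We now couple $\varrho$ with itself using only short jumps. Let $\ell(x)=\frac14\sqrt{\tau P(x)}$, and let $\chi(x,\cdot)$ be the uniform probability density on $\BB(x,\ell(x))$. By \eqref{eq:grad}, $\ell$ is $\frac1{10}$-Lipschitz if $\kappa_0$ is small. So the values of $\ell$, $P$ and $\rho$ at $x$ and at $u$ are comparable whenever $\chi(x,u)>0$. In particular, $n(u):=\int\varrho(x)\chi(x,u)\dd x\ge c\kappa\rho(u)$. Set
\[
\pi^{(1)}(x,y)=\varrho(x)\varrho(y)\int\frac{\chi(x,u)\chi(y,u)}{n(u)}\dd u .
\]
This density is symmetric, with marginals $\varrho$. It vanishes unless $|x-y|<4\ell(x)$, and it is at most $C\kappa\rho(x)\ell(x)^{-d}$. Its kernel is thus supported in $\{|z|^2\le P\}$ and bounded by $C\kappa P$.

It follows that $\pi=(1-C_1\kappa)\pi^{(0)}+\pi^{(1)}$ is a symmetric element of $\Pi(\rho,\rho)$, and
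\[
|q-\tilde q|\le C\kappa P\,\mathbf 1_{K_x}.
\]
This bound and Proposition~\ref{prop:int} give \eqref{eq:self2}. They also give $|q-B_P|\le(|b\cdot z|+C\kappa P)\mathbf 1_{K_x}$, and therefore
\[
\frac12\int(q-B_P)^2\dd z\le\frac12|b|^2\rho+C\kappa^{3/2}\rho P .
\]
The product $(|z|^2/2-P)_+q$ lives on a shell of volume $O(\sqrt\kappa P^{d/2})$, where both factors are $O(\sqrt\kappa P)$. Its integral is thus $O(\kappa^{3/2}\rho P)$. Now \eqref{eq:excess} yields \eqref{eq:self1}.
\end{proof}

\subsection{Valid coupling of two densities}

\begin{Lemma}\label{lem:step}
Let $\rho$ and $\kappa$ be as in Lemma~\ref{lem:self}, and let $\bar\rho\in\cP$. Let $(Y,\bar Y)$ be any coupling of $\rho$ and $\bar\rho$. Put
\[
D=\bar Y-Y,\qquad\delta=\bar\rho(\bar Y)-\rho(Y),\qquad\mathcal R=\E\big[|\delta|^m/\rho(Y)\big].
\]
Then
\begin{equation}\label{eq:sharp}
\cA_\tau(\rho,\bar\rho)\le(1+C\sqrt\kappa)\frac{\E|D|^2}{2\tau}+\frac\tau8I(\rho)+C\Big(\kappa^{3/2}F(\rho)+\mathcal R+\|\bar\rho-\rho\|_m^m\Big),
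\end{equation}
and
\begin{equation}\label{eq:crude}
Q_\tau(\rho,\bar\rho)-F(\rho)\le C\Big(\kappa F(\rho)+\frac{\E|D|^2}\tau+\E\big[|\delta|\rho(Y)^{m-2}\big]\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\pi$ be given by Lemma~\ref{lem:self}. Take $X$ with $(Y,X)\sim\pi$, conditionally independent of $\bar Y$ given $Y$. The law of $(X,\bar Y)$ belongs to $\Pi(\rho,\bar\rho)$ and has density
\[
\bar\pi(x,\bar y)=\bar\rho(\bar y)\,\E\big[\pi(Y,x)/\rho(Y)\,\big|\,\bar Y=\bar y\big].
\]

Let $\zeta(y)=\frac12\rho(y)^{-2}\int q(y,z)^2\dd z$. The penalty term of $H_\tau(\pi)$ equals $\E[\rho(Y)\zeta(Y)]$. By Jensen's inequality, the penalty term of $H_\tau(\bar\pi)$ is at most $\E[\bar\rho(\bar Y)\zeta(Y)]$. For the transport term, \eqref{eq:self2} gives
\[
\frac{\E|\bar Y-X|^2}{2\tau}=\frac{\E|X-Y|^2}{2\tau}+\frac{\E|D|^2}{2\tau}-\frac12\E[D\cdot\nabla P(Y)]+O\Big(\kappa\,\E\big[|D|\sqrt{P(Y)/\tau}\big]\Big).
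\]
The last term is at most $C\sqrt\kappa\,\E|D|^2/\tau+C\kappa^{3/2}F(\rho)$. Together with \eqref{eq:self1}, this yields
\begin{multline}\label{eq:mid}
Q_\tau(\rho,\bar\rho)\le F(\rho)+\frac\tau8I(\rho)+(1+C\sqrt\kappa)\frac{\E|D|^2}{2\tau}\\
-\frac12\E[D\cdot\nabla P(Y)]+\E[\delta\zeta(Y)]+C\kappa^{3/2}F(\rho).
\end{multline}
We have $\zeta\le C\rho^{m-2}$, and $\tau I(\rho)\le C\kappa F(\rho)$ by \eqref{eq:grad}. So \eqref{eq:crude} follows from Young's inequality.

To prove \eqref{eq:sharp}, let $g(r)=f(r)/r$. Then $g'(r)=\Phi(r)/r^2$, so $\zeta=g'(\rho)(1+O(\kappa))$ by \eqref{eq:self2}. For $r>0$ and $\delta\ge-r$ we have
\[
\delta g'(r)\le g(r+\delta)-g(r)+C|\delta|^m/r,\qquad \kappa|\delta|r^{m-2}\le|\delta|^m/r+\kappa^{m/(m-1)}r^{m-1}.
\]
The first inequality reduces by homogeneity to $r=1$, where it holds because $1<m<2$. The second is Young's inequality. Since $F(\rho)=\E g(\rho(Y))$, $F(\bar\rho)=\E g(\bar\rho(\bar Y))$ and $m/(m-1)>3/2$, we get
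\[
\E[\delta\zeta(Y)]\le F(\bar\rho)-F(\rho)+C\mathcal R+C\kappa^{3/2}F(\rho).
\]
Finally, $f'=p$ is H\"older continuous with exponent $m-1$, so
\begin{align*}
F(\bar\rho)-F(\rho)&\le\E[P(\bar Y)-P(Y)]+C\|\bar\rho-\rho\|_m^m\\
&\le\E[D\cdot\nabla P(Y)]+\kappa\frac{\E|D|^2}{2\tau}+C\|\bar\rho-\rho\|_m^m .
\end{align*}
Inserting the last two bounds in \eqref{eq:mid} gives \eqref{eq:sharp}.
\end{proof}

The next lemma controls $\kappa$ and $\mathcal R$ for Gaussian convolutions.

\begin{Lemma}\label{lem:gauss}
\begin{enumerate}
\item Let $\rho=G_s*\lambda$ for a probability measure $\lambda$. Let $M\ge e\,2^{d/2}\|G_{2s}*\lambda\|_\infty$ and $L=\log(M/\rho)$. Then $L\ge1$ and
\[
|\nabla G_s|*\lambda\le2\rho\sqrt{L/s},\qquad|\nabla^2\log\rho|\le CL/s,\qquad|\nabla^2P|\le CM^{m-1}/s .
\]
\item Let $u=Me^{-L}$, where $L\ge1$ is an absolutely continuous function on $[0,h]$ with $|\dot L|\le aL$. If $ah\le c$, then $|u(h)-u(0)|^m\le C(ah)^mM^{m-1}u(0)$.
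\end{enumerate}
\end{Lemma}
\begin{proof}
Write $Y=X+\sqrt s\,\xi$, with $X\sim\lambda$ and $\xi\sim G_1$ independent. Then
\[
\E\big[e^{|\xi|^2/4}\,\big|\,Y=y\big]=2^{d/2}\,G_{2s}*\lambda(y)/\rho(y)\le e^{L(y)-1}.
\]
By Jensen's inequality, $\E[|\xi|^2|Y]\le4(L-1)$. This gives the first bound, and also $|\nabla^2\rho|\le C\rho L/s$. The second bound follows. For the third, note that $|\nabla^2P|\le CPL/s$ and that $Le^{-(m-1)L}$ is bounded.

For the second point, we have $L\ge e^{-c}L(0)$ on $[0,h]$. If $c$ is small, then $|\dot u|\le aMLe^{-L}\le CaMe^{-L(0)/m}$. Integrating gives the claim.
\end{proof}

\subsection{Limit for mollified curves}

\begin{Lemma}\label{lem:bulk}
Let $(X_t)_{t\in[0,T]}$ be a random path, bounded and Lipschitz with deterministic constants, and let $\lambda_t$ be the law of $X_t$. Suppose that $s_\tau\to s>0$ and $N'\tau\to T'\in(0,T]$. Then the chains $(G_{s_\tau}*\lambda_{jT/N'})_{j=0}^{N'}$ satisfy
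\[
\limsup\cA_\tau\le\frac T{T'}\int_0^T\Big(\frac12\E|\dot X_t|^2+\frac18I(G_s*\lambda_t)\Big)\dd t .
\]
\end{Lemma}
\begin{proof}
Constants may depend on $s$, $T'$ and $X$. Put $\sigma_t=G_{s_\tau}*\lambda_t$ and $Y_t=X_t+\sqrt{s_\tau}\,\xi$, with $\xi\sim G_1$ independent of $X$. We apply \eqref{eq:sharp} to the values of $Y$ at consecutive times $jT/N'$.

By Lemma~\ref{lem:gauss} we can take $\kappa=C\tau$. The same lemma gives
\[
\Big|\frac{\dd}{\dd t}\sigma_t(Y_t)\Big|\le C\,\big(|\nabla G_{s_\tau}|*\lambda_t\big)(Y_t)\le C\sigma_t(Y_t)\log\frac M{\sigma_t(Y_t)},
\]
and hence $\mathcal R\le C\tau^m$. Also $\|\partial_t\sigma_t\|_m\le C$. The error terms therefore add up to $O(\tau^{1/2}+\tau^{m-1})$. The kinetic terms satisfy $\sum\E|D|^2\le\frac T{N'}\int_0^T\E|\dot X_t|^2\dd t$.

The Fisher terms form a Riemann sum. It converges to $\frac{T'}{8T}\int_0^T I(G_s*\lambda_t)\dd t$ because of the following fact:
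\begin{equation}\label{eq:cont}
\begin{gathered}
\text{for $s$ in a compact subset of $(0,\infty)$, the maps $(s,\lambda)\mapsto I(G_s*\lambda),\ F(G_s*\lambda)$}\\
\text{are bounded and narrowly continuous.}
\end{gathered}
\end{equation}
Indeed, $G_s*\lambda$ depends continuously on $(s,\lambda)$ in $L^1$ and locally in $\mathcal C^1$. Moreover $P$ and $\nabla P$ are uniformly bounded, by Lemma~\ref{lem:gauss} and \eqref{eq:grad}.
\end{proof}

\subsection{Reaching the endpoints}

\begin{Lemma}\label{lem:end}
Let $\mu$ be a bounded probability density with compact support. There is a function $\eta$, with $\eta(s)\to0$ as $s\to0$, such that the following holds for each $s\in(0,1]$. With $s_\tau=\tau\lfloor s/\tau\rfloor$, there are chains from $\mu$ to $G_{s_\tau}*\mu$ such that $\limsup\cA_\tau\le\eta(s)$. They have $s/\tau+O(1)$ steps and consist of densities $G_t*\mu$ with $0\le t\le s$.
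\end{Lemma}
\begin{proof}
Constants may depend on $\mu$. Put $\sigma_t=G_t*\mu$ and $J(t)=\int|\nabla\sigma_t|^2/\sigma_t$. The function $J$ is nonincreasing. By the entropy identity for the heat flow,
\[
\omega(s):=\int_0^sJ=2\int\big(\mu\log\mu-\sigma_s\log\sigma_s\big)
\]
is finite, so $\omega(s)\to0$ as $s\to0$. Since $\sigma_t$ is uniformly bounded, $I(\sigma_t)\le CJ(t)$. For a large integer $k_0$, consider the chain
\[
\mu,\ \sigma_{k_0\tau},\ \sigma_{(k_0+1)\tau},\ \dots,\ \sigma_{s_\tau}.
\]
Lemma~\ref{lem:gauss} applies with $M=e\,2^{d/2}\|\mu\|_\infty$. So at $\sigma_{k\tau}$ we can take $\kappa=C/k\le\kappa_0$.

\emph{The steps after the first.} For $t>0$, the field $-\frac12\nabla\log\sigma_t$ is smooth with linear growth, and it transports $\sigma_t$. Let $Y_t\sim\sigma_t$ follow its flow. Then
\[
\frac{\dd}{\dd t}\log\sigma_t(Y_t)=\frac12(\Delta\log\sigma_t)(Y_t).
\]
The second point of Lemma~\ref{lem:gauss}, with $a=C/(k\tau)$ and $h=\tau$, gives $\mathcal R\le Ck^{-m}$ for the coupling $(Y_{k\tau},Y_{(k+1)\tau})$. Also
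\[
\E|D|^2\le\frac\tau4\int_{k\tau}^{(k+1)\tau}J,\qquad\|\sigma_{(k+1)\tau}-\sigma_{k\tau}\|_m\le C/k .
\]
By \eqref{eq:sharp}, these steps have total action at most
\[
C\omega(s)+C\sum_{k\ge k_0}\big(k^{-3/2}+k^{-m}\big).
\]

\emph{The first step.} Let $t=k_0\tau$. Since $Q_\tau$ is symmetric and $F(\sigma_t)\le F(\mu)$, the action of this step is at most $Q_\tau(\sigma_t,\mu)-F(\sigma_t)$. We apply \eqref{eq:crude} with $\rho=\sigma_t$, $\bar\rho=\mu$ and a $\cW_2$-optimal coupling. By (b), $\E|D|^2\le t\omega(t)/4$, which is $o(\tau)$ for fixed $k_0$. The variable $\delta$ is bounded, and
\[
\E|\delta|\le\|\mu\|_\infty\|\mu-\sigma_t\|_1+\|\nabla\sigma_t\|_\infty\E|D|\le C\|\mu-\sigma_t\|_1+C\sqrt{\omega(t)}\to0 .
\]
Choose $a>1$ with $a(2-m)<1$. Then $\E[\sigma_t(Y)^{a(m-2)}]=\int\sigma_t^{1-a(2-m)}$ stays bounded, because $\sigma_t$ has Gaussian tails. H\"older's inequality gives $\E[|\delta|\sigma_t(Y)^{m-2}]\to0$. So the upper limit of the action of the first step is at most $C/k_0$.

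Taking $k_0$ large in terms of $s$ proves the lemma with $\eta(s)=C\omega(s)+s$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of the third point of Theorem~\ref{thm:main}]
Fix $n$ and $R$. Glue $\cW_2$-optimal couplings between the consecutive measures $\rho_{iT/n}$. Project the resulting random points onto the closed ball of radius $R$, and interpolate linearly in time. This gives a path $X$ as in Lemma~\ref{lem:bulk}, with
\[
\int_0^T\E|\dot X_t|^2\dd t\le\int_0^T|\rho_t'|^2\dd t .
\]
Its laws $\lambda_t$ converge to $\rho_t$ uniformly in $\cW_1$ as $n,R\to\infty$. For fixed $s>0$, \eqref{eq:cont} and Lemma~\ref{lem:I} give
\[
\lim_{n,R\to\infty}\int_0^TI(G_s*\lambda_t)\dd t=\int_0^TI(G_s*\rho_t)\dd t\le\int_0^TI(\rho_t)\dd t .
\]
Also $F(G_s*\lambda_t)\to F(G_s*\rho_t)$ for $t\in\{0,T\}$, and the latter tends to $F(\rho_t)$ as $s\to0$. Apply Lemma~\ref{lem:bulk} with $N'=N$. Let $\tau\to0$, then $n,R\to\infty$, and then $s\to0$. A diagonal argument gives chains $\rho^\tau\to\rho$ satisfying \eqref{eq:bound}, whose endpoint energies converge, and with $\limsup\cA_\tau(\rho^\tau)\le\cA(\rho)$. The lower bound turns this into convergence.

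Suppose now that $\rho_0$ and $\rho_T$ are bounded with compact support. For large $R$ we have $\lambda_0=\rho_0$ and $\lambda_T=\rho_T$. We concatenate three chains: the chain of Lemma~\ref{lem:end} for $\rho_0$, the chain of Lemma~\ref{lem:bulk}, and the reversed chain of Lemma~\ref{lem:end} for $\rho_T$. The middle chain uses all the remaining steps, so that $T'=T-2s$. The action is additive and invariant under time reversal. Letting $\tau\to0$ and then $n,R\to\infty$, its upper limit is at most
\[
\frac T{T-2s}\,\cA(\rho)+\eta_{\rho_0}(s)+\eta_{\rho_T}(s).
\]
Since $\rho$ is uniformly continuous, the limiting uniform $\cW_1$-distance from these chains to $\rho$ tends to $0$ with $s$. A diagonal argument concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bridge}]
Use the last concatenation with a fixed small $s$ and with $X$ the linear interpolation of any coupling of $\mu$ and $\nu$. It shows that the discrete infima are bounded. By the first two points of Theorem~\ref{thm:main}, almost optimal chains have limit points. These join $\mu$ to $\nu$, and their action is at most the lower limit of the infima along the subsequence. By the third point, the upper limit of the infima is at most the action of any curve joining $\mu$ to $\nu$. This proves the convergence and the minimality of the limit points.

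The kinetic term is convex under linear interpolation of curves, because $\cW_2^2$ is jointly convex. For $d\ge2$, uniqueness then follows from Lemma~\ref{lem:I}.
\end{proof}

\section{Convergence to the Porous Medium Equation}\label{sec:PME}

We use the following classical facts about \eqref{eq:PME} \citep{Vazquez,DiB}. The flow is a contraction in $L^1$. For continuous data with compact support, the solution is continuous, and its support is compact and nondecreasing in time. Data that are smooth, positive and constant outside a compact set give classical solutions with bounded derivatives. If such data converge uniformly to a continuous compactly supported datum, the solutions converge locally uniformly.

\subsection{The free iteration and its support}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{Convergence of the densities.} The map $S_\tau$ is order preserving and commutes with translations. Since $\int|B_{p(r)}-B_{p(r')}|=|r-r'|$, it is a contraction in $L^1$. By density we may therefore assume that $\mu\in\cP$.

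The chain $\rho_k=S_\tau^k\mu$ has $E_k^+=0$, so $\cA_\tau(\rho^\tau)=\frac12(F(\mu)-F(\rho_N))$. By Theorem~\ref{thm:main} and the lower semicontinuity of $F$, every limit point $\sigma$ satisfies $\cA(\sigma)\le\frac12(F(\mu)-F(\sigma_T))$. By (d), $\sigma=\rho$. Thus $\rho^\tau\to\rho$ uniformly in $\cW_1$. Moreover
\[
\|\rho_k(\cdot+\xi)-\rho_k\|_1\le\|\mu(\cdot+\xi)-\mu\|_1\qquad\text{for all }k .
\]
Mollifying, we conclude that the convergence is uniform in $L^1$.

\emph{Exact solutions.} From now on $\mu$ is continuous with compact support. In terms of the pressure, the iteration reads $P_{k+1}=\mathsf SP_k$, where
\[
\mathsf SP(y)=\Big(\frac1{C_d}\int\big(P(y+\sqrt\tau z)-\tfrac12|z|^2\big)_+\dd z\Big)^{\frac2{d+2}} .
\]
The map $\mathsf S$ is order preserving, and $\mathsf SP=\mathsf S(P_+)$. Let $R$ be a quadratic polynomial whose Hessian $H$ satisfies $\tau H<\Id$. Completing the square gives
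\begin{equation}\label{eq:quad}
\mathsf SR=\det(\Id-\tau H)^{-\frac1{d+2}}\Big(R+\frac\tau2\big\langle\nabla R,(\Id-\tau H)^{-1}\nabla R\big\rangle\Big)_+ .
\end{equation}
In particular,
\begin{equation}\label{eq:radial}
\mathsf S\Big(a+\frac\lambda2|\cdot-x_1|^2\Big)=(1-\tau\lambda)^{-\frac d{d+2}}\Big(a+\frac{\lambda\,|\cdot-x_1|^2}{2(1-\tau\lambda)}\Big)_+ .
\end{equation}
Bound $P_0$ by the positive part of such a polynomial with $\lambda<0$. Under \eqref{eq:radial}, the height and $|\lambda|$ decrease, while the squared radius of the support is multiplied by $1+\tau|\lambda|$. So the $P_k$, $k\le N$, are uniformly bounded and supported in a fixed compact set.

\emph{An upper bound for the pressure.} Let $\bar\mu\ge\mu$ be smooth, positive and constant outside a compact set. The pressure $\bar P$ of the corresponding solution satisfies
\[
\partial_t\bar P=\frac{\bar P\Delta\bar P}{d+2}+\frac12|\nabla\bar P|^2 .
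\]
For $c\in[0,1]$, only bounded $z$ contribute to $\mathsf S(\bar P_t+c)(y)$. We bound $\bar P_t$ there by its second-order Taylor polynomial at $y$ plus $C\tau^{3/2}$. Then \eqref{eq:quad} gives
\[
\mathsf S(\bar P_t+c)\le\bar P_{t+\tau}+(1+C\tau)c+C\tau^{3/2}.
\]
By induction, $P_k\le\bar P_{k\tau}+C\sqrt\tau$ for $k\le N$ and small $\tau$. Letting $\bar\mu\to\mu$ uniformly, we obtain
\begin{equation}\label{eq:upper}
\limsup_{\tau\to0}\ \sup_{[0,T]\times\R^d}\big(p(\rho^\tau)-p(\rho)\big)\le0 .
\end{equation}

\emph{Convergence of the supports.} By compactness of $[0,T]$, it suffices to show that $\supp\rho^\tau_{t_\tau}\to\supp\rho_t$ whenever $t_\tau\to t$. By the $L^1$ convergence, every neighborhood of a point of $\supp\rho_t$ eventually meets $\supp\rho^\tau_{t_\tau}$.

Conversely, let $x_0\notin\supp\rho_t$. There is $r>0$ such that $\rho$ vanishes on $[0,t]\times\BB(x_0,3r)$. Fix $\theta>0$. By \eqref{eq:upper} and the continuity of $\rho$, for small $\tau$ we have
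\[
P_k\le\theta\quad\text{on }\BB(x_0,2r)\text{ whenever }k\tau\le t_\tau .
\]
Define
\[
\lambda_0=8\theta/r^2,\qquad\lambda_{k+1}=\lambda_k(1-\tau\lambda_k)^{-\frac{2d+2}{d+2}} .
\]
If $\theta$ is small in terms of $r$, $T$ and $d$, then $\lambda_0\le\lambda_k\le2\lambda_0$ for all $k\le N$.

Fix $x_1\in\BB(x_0,r)$. We claim that $P_k\le\frac{\lambda_k}2|\cdot-x_1|^2$ on $\BB(x_1,r)$ whenever $k\tau\le t_\tau$. For $k=0$ this holds because $P_0$ vanishes there. At points $y$ with $|y-x_1|\ge r/2$, it follows from $P_k\le\theta$. If $|y-x_1|<r/2$, then $P_{k+1}(y)$ depends only on the values of $P_k$ within distance $C\sqrt\tau<r/2$ of $y$. So the claim at step $k+1$ follows from the claim at step $k$ and \eqref{eq:radial} with $a=0$.

Evaluating at $x_1$ shows that $\rho^\tau_{t_\tau}$ vanishes on $\BB(x_0,r)$. Since all the supports lie in one compact set, they converge in the Hausdorff distance.
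\end{proof}

\subsection{The JKO scheme}

\begin{proof}[Proof of Theorem~\ref{thm:JKO}]
Replacing $(\tau,T,\cG)$ by $(\alpha\tau,\alpha T,\cG/\alpha)$, we may assume that $\alpha=1$. Each step then minimizes $Q_\tau(\rho_k,\cdot)+\cG$. Minimizers exist by the direct method applied to the coupling.

\emph{A priori bounds.} Constants are fixed by $S_\tau$. Comparing $\rho$ with $\max\{\rho,c\}$ gives $\int(S_\tau\rho-c)_+\le\int(\rho-c)_+$ for all $c\ge0$. Hence $\int(S_\tau\rho)^\gamma\le\int\rho^\gamma$. The jumps in \eqref{eq:S} are centered, with mean square $\tau d\int\Phi(\rho)$. By Assumption~\ref{ass}, it follows that
\[
\cG(S_\tau\rho)\le\cG(\rho)+C\tau F(\rho).
\]
Using $S_\tau\rho_k$ as a competitor, we obtain
\[
(F+\cG)(\rho_{k+1})+E_k^-\le(1+C\tau)(F+\cG)(\rho_k).
\]
So $(F+\cG)(\rho_k)$ and $\sum E_k^-$ are bounded. The same is true of $\sum E_k^+=\sum E_k^-+F(\rho_N)-F(\rho_0)$. Thus \eqref{eq:bound} holds, and Lemmas~\ref{lem:compact} and~\ref{lem:limit} apply along a subsequence.

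\emph{The optimality condition.} Push the second variable of $\pi_k$ forward by $\Id+h\psi$, where $\psi$ is a test vector field, and differentiate at $h=0$. This gives
\begin{equation}\label{eq:EL}
v_k^-\rho_{k+1}+\nabla Z_k+\rho_{k+1}\nabla(V+W*\rho_{k+1})=0,
\end{equation}
where
\[
Z_k(y)=\frac{\tau^{d/2}}2\int\pi_k(x,y)^2\dd x+\beta(\gamma-1)\rho_{k+1}(y)^\gamma .
\]
Apply \eqref{eq:moments} to the transpose of $\pi_k$. It shows that the first term of $Z_k$ differs from $\Phi(\rho_{k+1})$ by at most $C(\sqrt{E_k^-}+E_k^-)$ in $L^1$. Its interpolation in time therefore converges to $\Phi(\rho)$ in $L^1$.

By \eqref{eq:EL}, \eqref{eq:vel} and the bound on second moments, the interpolation of $Z_k$ is bounded in $L^2(0,T;W^{1,1})$. By Sobolev's inequality it is bounded in $L^2(0,T;L^{d/(d-1)})$, with $L^\infty$ in space if $d=1$. Both terms of $Z_k$ are nonnegative, so $\beta(\rho^\tau)^\gamma$ is equi-integrable and converges to $\beta\rho^\gamma$ in $L^1_{\rm loc}$.

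We may now pass to the limit in \eqref{eq:EL}. By \eqref{eq:Nelson}, $\rho w=\rho v^-+\frac12\nabla\Phi(\rho)$. Hence
\[
\partial_t\rho+\Div(\rho w)=0,\qquad\rho w=-\nabla\Big(\frac12\Phi(\rho)+\beta(\gamma-1)\rho^\gamma\Big)-\rho\nabla(V+W*\rho),
\]
with $\iint|w|^2\rho<\infty$. By (c) and the bounds on $\nabla^2V$ and $\nabla^2W$, the field $-w_t$ is a subgradient of the displacement semiconvex energy $F/2+\cG$ for a.e.\ $t$. So $\rho$ is its gradient flow. This flow is unique by (d), and the whole sequence converges.
\end{proof}

\end{document}
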